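\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\F}{\mathbb F}

\title[AS-configurations of even order]{AS-configurations in groups of even order:\\ a short proof of Payne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Glasby and Swartz showed, with the help of a computer, that a group of
order $512$ with an AS-configuration is elementary abelian. Work of Ott and Feng
extended this to order $q^3$ for all even $q$, as Payne had conjectured. We give
a short, self-contained proof of the general result. It consists of two counting
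arguments and the evaluation of one character, and it needs neither computation
nor a classification of any family of $2$-groups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalised quadrangle} of order $(s,t)$ is a point-line geometry with
$s+1$ points on each line and $t+1$ lines on each point, in which two points
share at most one line, and a point off a line is collinear with exactly one
point of that line. Many of the known finite examples are
\emph{skew-translation generalised quadrangles} (STGQ), and those of order
$(q,q)$ can be described entirely by subgroups. Let $G$ be a group of order
$q^3$, where $q\ge2$. In the terminology of Ghinelli~\cite{Ghinelli}, subgroups
$U_0,U_1,\dots,U_{q+1}$ of order $q$ form an \emph{AS-configuration} of $G$ if
\begin{enumerate}
\item[(AS1)] $U_0\trianglelefteq G$, and
\item[(AS2)] $U_iU_j\cap U_k=\{1\}$ whenever $i,j,k$ are distinct.
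\end{enumerate}
For $q$ even, a hyperoval of $\mathsf{PG}(2,q)$ gives an example in the additive
group of $\F_q^3$. Payne~\cite{Payne} conjectured in 1975 that for even $q$ only
elementary abelian groups occur. The main theorem of Bamberg, Glasby and
Swartz~\cite[Theorem 1.2]{BGS} is the case $q=8$ of the following.

\begin{theorem}\label{thm:main}
Let $q$ be even. If a group of order $q^3$ has an AS-configuration, then it is
an elementary abelian $2$-group. Consequently, every skew-translation
generalised quadrangle of order $(q,q)$ is a translation generalised quadrangle.
\end{theorem}

The proof in~\cite{BGS} filters the $10\,494\,213$ groups of order $512$ by
computer, and three of the four surviving groups need further machine searches.
(That paper also derives the classification for odd $q$ from results of Ghinelli
and Yoshiara. We do not treat odd $q$.) In 2021, Ott~\cite{Ott} proved
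Theorem~\ref{thm:main} for non-square $q$. His proof establishes in turn that
\[
G'=\Phi(G)=[G,U_0]\Phi(U_0)<U_0,\qquad G'=[G,U_0],\qquad G'=\Phi(U_0),\qquad G'=\{1\},
\]
and the last step alone takes about twelve pages.\footnote{Our description
of~\cite{Ott} is taken from the accounts in~\cite[\S2.2]{Feng} and~\cite{Thas}.}
K.~Thas~\cite{Thas} gave a geometric alternative to the last step.
Feng~\cite{Feng} found a proof of the second step that is valid for all even $q$,
and so settled the conjecture, relying on Ott for the other three.

The theorem is therefore known, and our contribution is a proof that does not
depend on any of these steps. We pass to a quotient of a supposed counterexample
in which the Frattini subgroup has order~$2$, so that squaring becomes a function
with values $\pm1$. Summing this function in two ways shows that the centre of
the quotient is exactly the image of $U_0$. One character then shows that $q+1$
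is even.

Several ingredients come from earlier work. The squaring form is used
in~\cite[\S5]{BGS}, and the end of the proof of Proposition~\ref{prop:radical}
adapts the treatment of $2^{1+8}_-$ given there. Quotients with a Frattini
subgroup of order $2$ occur in Ott's second step, where the centre is identified
under the hypothesis that the image of $U_0$ is central. Our closing parity
argument is a direct form of the one that Feng~\cite[\S2.2]{Feng} applies in that
situation. What appears to be new is the pair of counts in
Section~\ref{S:structure}. They show that the centrality hypothesis holds
automatically, so that the parity argument proves the whole theorem.

Section~\ref{S:background} fixes notation and recalls the link with geometry.
In Section~\ref{S:PDS} we prove the three known facts about AS-configurations
that we need. Section~\ref{S:structure} contains the two counts, and
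Section~\ref{S:even} completes the proof.

\section{Background theory}\label{S:background}

Suppose that a group $G$ of automorphisms of a generalised quadrangle of order
$(q,q)$ fixes every line on a point $P$, and is regular on the $q^3$ points not
collinear with $P$. Then $G$ is called an \emph{elation group}. A \emph{symmetry}
about a point (or line) is an automorphism fixing all points collinear (or all
lines concurrent) with it. The quadrangle is an STGQ if $G$ contains a group of
$q$ symmetries about $P$. It is a \emph{translation generalised quadrangle} if $G$
contains a group of $q$ symmetries about each line on $P$. We use the following
standard facts only to deduce the second sentence of Theorem~\ref{thm:main} from
the first.

\begin{lemma}[{\cite[10.2.1, 8.2.3, 8.3.1]{PT}}]\label{lem:geometry}
The elation group of an STGQ of order $(q,q)$ has an AS-configuration. If this
group is abelian, then the STGQ is a translation generalised quadrangle.
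\end{lemma}

We identify a subset of $G$ with the sum of its elements in the group algebra
$\mathbb{C}G$, and extend functions and representations of $G$ linearly to
$\mathbb{C}G$. Thus, for a function $f$ on $G$ and a subset $X$ of $G$,
\[
f(X)=\sum_{x\in X}f(x).
\]
From character theory we need Schur's lemma and the first orthogonality
relation. In particular, if $\lambda$ is a linear character and $H\le G$, then
$\lambda(H)=|H|$ if $\lambda$ is trivial on $H$, and $\lambda(H)=0$ otherwise.
We also use two elementary properties of a finite $2$-group $G$: the Frattini
subgroup $\Phi(G)$ is generated by the squares (and so contains all
commutators), and every nontrivial normal subgroup has a subgroup of index $2$
that is normal in $G$.

\section{Partitions, characters and AS-configurations}\label{S:PDS}

From now on, $q$ is even and $U_0,\dots,U_{q+1}$ is an AS-configuration of a
group $G$ of order $q^3$. By (AS2), any two of the $U_i$ meet trivially.

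\begin{lemma}\label{lem:partition}
For each $i$, the sets $U_jU_i\setminus U_i$ with $j\ne i$ partition
$G\setminus U_i$. Hence, in $\mathbb{C}G$,
\begin{equation}\label{E:partition}
\sum_{j\ne i}U_jU_i=G+qU_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct. If $u_k\in U_k$, $u_i\in U_i$ and $u_ku_i\in U_jU_i$,
then $u_k\in U_jU_i\cap U_k=\{1\}$. So the $q+1$ sets are disjoint. Each has
$q^2-q$ elements, and $(q+1)(q^2-q)=|G\setminus U_i|$.
\end{proof}

The next proof uses the equation of Ghinelli's partial difference
set~\cite{Ghinelli}; compare~\cite[\S2.1]{Feng}.

\begin{lemma}\label{lem:characters}
Let $\chi$ be a nontrivial irreducible character of $G$.
\begin{enumerate}[{\rm(i)}]
\item The sum $\sum_{i=0}^{q+1}\chi(U_i)$ is an integer multiple of $2q$.
\item If $\chi$ is linear, then it is trivial on at most two of the $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
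Put $S:=\sum_{i=0}^{q+1}U_i$. Adding $U_iU_i=qU_i$ to~\eqref{E:partition} gives
$SU_i=G+2qU_i$, and so
\[
S^2=(q+2)G+2qS.
\]
A representation $\rho$ affording $\chi$ has $\rho(G)=0$. Thus every eigenvalue
of $\rho(S)$ is $0$ or $2q$, and (i) follows on taking the trace. If $\chi$ is
linear and trivial on exactly $m$ of the $U_i$, then $mq=\chi(S)\in\{0,2q\}$,
which proves (ii).
\end{proof}

Our third fact is the classical argument for spreads of groups, which goes back
to Andr\'e~\cite{Andre}; see also~\cite[Corollary 1]{Ghinelli}.

\begin{lemma}\label{lem:spread}
The groups $G/U_0$ and $U_1,\dots,U_{q+1}$ are elementary abelian $2$-groups.
In particular, $G$ is a $2$-group and $\Phi(G)\le U_0$.
\end{lemma}

\begin{proof}
For $i>0$, let $A_i\cong U_i$ be the image of $U_i$ in $H:=G/U_0$. By
Lemma~\ref{lem:partition}, the $A_i$ cover $H$ and meet pairwise trivially. As
$|H|=q^2$, we have $H=A_iA_j$ for $j\ne i$. Writing $h\in H$ as $a_ia_j$
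accordingly, we find $A_i^h\cap A_j=(A_i\cap A_j)^{a_j}=\{1\}$. This holds for
all $j\neq i$, so $A_i^h=A_i$. Hence the $A_i$ are normal, and any two of them
centralise each other.

Now let $1\ne h\in A_j$. Since $q$ is even, we can choose an involution
$a\in A_i$ with $i\ne j$. Then $ah\in A_k$ for some $k\ne j$, and
$h^2=(ah)^2\in A_j\cap A_k=\{1\}$. So $H$ has exponent $2$.
\end{proof}

\section{The structure of a counterexample}\label{S:structure}

In this section we suppose that $G$ is not elementary abelian, so that
$\Phi(G)\ne\{1\}$. Choose $K\trianglelefteq G$ of index $2$ in $\Phi(G)$, and
identify the central subgroup $\Phi(G)/K$ of $G/K$ with $\{1,-1\}$. For
$x,y\in G$, define the signs
\[
f(x):=x^2K\qquad\text{and}\qquad b(x,y):=[x,y]K.
\]
Commutators are central in $G/K$, so $b$ is a linear character of $G$ in each
variable, and
\begin{equation}\label{E:quadratic}
f(xy)=f(x)f(y)b(x,y).
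\end{equation}
For $i>0$, define the subgroups
\begin{align*}
C_i&:=\{x\in G: b(x,u)=1\text{ for all }u\in U_i\},\\
R&:=\{x\in G: b(x,y)=1\text{ for all }y\in G\}.
\end{align*}
Thus $R/K$ is the centre of $G/K$. By Lemma~\ref{lem:spread}, we have
$\Phi(G)\le U_0\cap R$. The same lemma shows that, for $i>0$, the function $f$ is
identically $1$ on $U_i$, and $U_iR\le C_i$. Summing~\eqref{E:quadratic} over
$y\in U_i$ therefore gives
\begin{equation}\label{E:coset}
f(xU_i)=\begin{cases}qf(x)&\text{if }x\in C_i,\\ 0&\text{otherwise}\end{cases}
\qquad(i>0).
\end{equation}
Let $c(x)$ be the number of indices $i>0$ for which $x\in C_i$.

\begin{lemma}\label{lem:c}\
\begin{enumerate}[{\rm(i)}]
\item If $x\in R$, then $c(x)=q+1$. If $x\notin R$, then $c(x)\le2$.
\item Some coset of $U_0$ is disjoint from $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) is clear, and the second is
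Lemma~\ref{lem:characters}(ii) for the character $b(x,\cdot)$.

If $R=G$, then $f$ is a linear character by~\eqref{E:quadratic}. It is
nontrivial because the squares generate $\Phi(G)$, yet it is trivial on
$U_1,U_2,U_3$. This contradicts Lemma~\ref{lem:characters}(ii), so $R\ne G$.
It follows that each $C_i$ contains $R$ properly: either $U_i\not\le R$, or
$U_i\le R$ and $C_i=G$. By (i), a nonidentity element of $G/R$ lies in at most
two of the $q+1$ nontrivial subgroups $C_i/R$, and so $|G:R|>q/2$. On the other
hand, $U_0\cap R\ne\{1\}$ gives $|U_0R:R|\le q/2$. Hence there is an element
$g\notin U_0R$, and $gU_0$ is disjoint from $R$.
\end{proof}

We now apply $f$ to~\eqref{E:partition}, first with $i=0$ and then with $i>0$.

\begin{propn}\label{prop:four}
There is an element $w\in U_0\cap R$ with $f(w)=-1$.
\end{propn}

\begin{proof}
Let $g\in G$. Multiply the case $i=0$ of~\eqref{E:partition} on the left by $g$.
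Since $U_0$ is normal, we obtain $G=\sum_{j>0}gU_0U_j-q\,gU_0$. Hence,
by~\eqref{E:coset},
\begin{equation}\label{E:count}
f(G)=q\sum_{x\in gU_0}f(x)\bigl(c(x)-1\bigr)\qquad\text{for every }g\in G.
\end{equation}
By Lemma~\ref{lem:c}(i), a summand equals $qf(x)$ if $x\in R$, and lies in
$\{-1,0,1\}$ otherwise. Choosing $gU_0$ disjoint from $R$, we see that
$f(G)\le q^2$.

Suppose that $f$ is identically $1$ on $U_0\cap R$, and take $g=1$. As
$|U_0\cap R|\ge2$, two of the $q$ summands equal $q$, and the others are at
least $-1$. Thus $f(G)\ge q\bigl(2q-(q-2)\bigr)>q^2$, a contradiction.
\end{proof}

\begin{propn}\label{prop:radical}
We have $R=U_0$.
\end{propn}

\begin{proof}
Fix $i>0$, and take $w$ as in Proposition~\ref{prop:four}. Then $f(xw)=-f(x)$
for all $x\in G$, so $f$ sums to zero over every subgroup containing $w$. In
particular, $f(G)=f(U_0U_i)=0$. Moreover $f(U_i)=q$, and~\eqref{E:coset} gives
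$f(U_jU_i)=q|U_j\cap C_i|$ for $j\ne0,i$. Applying $f$ to~\eqref{E:partition}
and dividing by $q$, we obtain
\[
\sum_{j\ne0,i}|U_j\cap C_i|=q.
\]
There are $q$ summands, so $U_j\cap C_i=\{1\}$ for all $j\ne0,i$.

As $U_i\le C_i$, it follows that $U_jU_i\cap C_i=U_i$ for these $j$, and
Lemma~\ref{lem:partition} yields $C_i\le U_0U_i$. But $C_i$ is the kernel of the
homomorphism $x\mapsto b(x,\cdot)|_{U_i}$ from $G$ to the character group of
$U_i$, so $|C_i|\ge q^2$. Thus $C_i=U_0U_i$ for every $i>0$. By
Lemmas~\ref{lem:c}(i) and~\ref{lem:partition}, we conclude that
$R=C_1\cap C_2\cap C_3=U_0$.
\end{proof}

\section{Skew-translation generalised quadrangles of even order}\label{S:even}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is not elementary abelian, and keep the notation of
Section~\ref{S:structure}. Let $z\in\Phi(G)\setminus K$. Since $zK$ is a central
involution of $G/K$, it acts as $-I$ in some irreducible representation of
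$G/K$. Let $\chi$ be the corresponding character of $G$. Then $\chi$ is
nontrivial and irreducible, and $\chi(xz)=-\chi(x)$ for all $x\in G$. As
$z\in U_0$, this gives $\chi(U_0)=0$.

By Proposition~\ref{prop:radical}, the centre of $G/K$ is $U_0/K$. If
$x\notin U_0$, then $[x,y]K=zK$ for some $y$, so $xK$ is conjugate to $xzK$, and
hence $\chi(x)=0$. If $x\in U_0$, then $|\chi(x)|=\chi(1)$ by Schur's lemma.
Therefore
\[
q^3=\sum_{x\in G}|\chi(x)|^2=q\,\chi(1)^2,
\]
and so $\chi(1)=q$. For $i>0$ we have $U_i\cap U_0=\{1\}$, whence
$\chi(U_i)=\chi(1)=q$. Thus
\[
\sum_{i=0}^{q+1}\chi(U_i)=q(q+1).
\]
Since $q+1$ is odd, this contradicts Lemma~\ref{lem:characters}(i). So $G$ is
elementary abelian, and the statement about quadrangles follows from
Lemma~\ref{lem:geometry}.
\end{proof}

\begin{remark}
The conic example of~\cite[\S5]{BGS} explains why the last step uses a nonlinear
character. In $\F_q^3$, let $U_1,\dots,U_{q+1}$ be the points of the conic
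$x_1x_2=x_3^2$, and let $U_0$ be its nucleus. The function
$f(x)=(-1)^{\mathrm{Tr}(x_1x_2+x_3^2)}$, where $\mathrm{Tr}$ is the trace to
$\F_2$, is identically $1$ on each $U_i$ with $i>0$. With $b$ defined
by~\eqref{E:quadratic}, it satisfies the conclusions of
Propositions~\ref{prop:four} and~\ref{prop:radical}. So such quadratic forms
exist, and the character $\chi$ shows that they cannot come from squaring in a
group with an AS-configuration.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Andre}
J.~Andr\'e.
\newblock \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe.
\newblock {\em Math. Z.}, 60:156--186, 1954.

\bibitem{BGS}
J.~Bamberg, S.\,P. Glasby, and E.~Swartz.
\newblock AS-configurations and skew-translation generalised quadrangles.
\newblock \texttt{arXiv:1405.5063}, 2014.

\bibitem{Feng}
T.~Feng.
\newblock On finite generalized quadrangles of even order.
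\newblock \texttt{arXiv:2206.11437}, 2022.

\bibitem{Ghinelli}
D.~Ghinelli.
\newblock Characterization of some 4-gonal configurations of Ahrens-Szekeres type.
\newblock {\em European J. Combin.}, 33(7):1557--1573, 2012.

\bibitem{Ott}
U.~Ott.
\newblock Article of 2021 proving Payne's conjecture for non-square orders,
as cited and summarised in~\cite{Feng} and~\cite{Thas}.

\bibitem{Payne}
S.~E. Payne.
\newblock Skew-translation generalized quadrangles.
\newblock {\em Congressus Numerantium}, XIV:485--504, 1975.

\bibitem{PT}
S.~E. Payne and J.~A. Thas.
\newblock {\em Finite generalized quadrangles}.
\newblock Research Notes in Mathematics 110. Pitman, Boston, MA, 1984.

\bibitem{Thas}
K.~Thas.
\newblock A question of Frohardt on $2$-groups, skew translation quadrangles of
even order and cyclic STGQs.
\newblock \texttt{arXiv:1802.03999}.

\end{thebibliography}
\end{document}
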